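\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\E{{\mathbb E}}
\newcommand\eps{\varepsilon}
\newcommand\Vp{\bigvee\nolimits}
\newcommand\Wp{\bigwedge\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\cjref[1]{Conjecture~\ref{conj:#1}}
\newcommand\pref[1]{Proposition~\ref{prop:#1}}

\title{Trees, butterflies and diamonds in traces of set families}
\author{Claude}
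\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\cF\subseteq 2^{[n]}$ is \textit{$l$-trace $P$-free} if none of its traces on $l$-element sets contains a copy of the poset $P$. Let $Tr_l(n,P)$ be the largest size of such a family. Gerbner, Patk\'os and Vizer conjectured that, for fixed $k$, consecutive middle levels determine $Tr_{n-k}(n,P)$ up to an error of $o\big(\binom{n}{\lfloor n/2\rfloor}\big)$.

We prove this conjecture for all tree posets and all $k$, and show that for every $k\ge 1$ it fails for some other posets. For large $n$ we prove that the middle levels are exactly optimal for chains, as conjectured by Patk\'os, and, when $k=1$, for the butterfly and the diamond. We also determine the order of magnitude of $Tr_{n-k}(n,P)$ for every $k\ge1$ when $P$ is the diamond or a complete two-level poset $K_{r,s}$.
\end{abstract}

\noindent
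{\bf AMS Subj.\ Class.\ (2010)}: 06A07, 05D05

\section{Introduction}

This paper is about set families that avoid a given poset even after some elements of the ground set are omitted. We write $[n]=\{1,\dots,n\}$, and call the family $\binom{[n]}{i}$ of $i$-subsets a \textit{level} of the power set $2^{[n]}$. We put $M=\binom{n}{\lfloor n/2\rfloor}$, and $\Sigma(n,t)$ is the total size of $t$ middle levels. We abbreviate $F\cup\{x\}$ and $F\setminus\{x\}$ to $F+x$ and $F-x$. The posets and the integer $k$ are fixed, $n$ is large, and implied constants may depend on the fixed parameters.

\medskip
\textbf{Forbidden subposet problems}. A \textit{copy} of a poset $P$ in a family $\cF$ is the image of an injection $i:P\to\cF$ with $i(p)\subsetneq i(p')$ whenever $p<p'$. A family with no such copy is \textit{$P$-free}. The study of $La(n,P)$, the largest size of a $P$-free subfamily of $2^{[n]}$, goes back to Katona and Tarj\'an \cite{KT}. For the chain $P_{t+1}$ on $t+1$ elements, Erd\H os \cite{Er} extended Sperner's theorem by showing that $La(n,P_{t+1})=\Sigma(n,t)$, with equality only for $t$ middle levels.

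The poset $K_{r,s}$ consists of an antichain of size $r$ lying completely below an antichain of size $s$, and $K_{r,1,s}$ has one more element between the two. We write $\Vp_s=K_{1,s}$ and $\Wp_r=K_{r,1}$. The \textit{butterfly} is $B=K_{2,2}$, and the \textit{diamond} $D$ is given by $a<b,c<d$. A \textit{tree poset} is one whose Hasse diagram is a tree, and the \textit{height} of a poset is the size of its longest chain.

Let $e(P)$ be the largest $t$ such that $t$ consecutive levels never contain $P$. Thus $e(B)=e(D)=2$, and $e(T)=h-1$ for a tree poset $T$ of height $h$.

\begin{theorem}[Bukh \cite{B}]\label{thm:bukh}
If $T$ is a tree poset of height $h\ge2$, then $La(n,T)=(h-1+O(1/n))M$.
\end{theorem}

Bukh \cite{B} and Griggs and Lu \cite{GL} conjectured that $La(n,P)=(e(P)+o(1))M$ for every $P$. Ellis, Ivan and Leader \cite{EIL} disproved this, and Tompkins \cite{T} recently showed that $La(n,D)>2.147M$ for large $n$.

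\medskip
\textbf{Traces of set families}. The \textit{trace} of $\cF$ on a set $W$ is $\{F\cap W:F\in\cF\}$. Following Gerbner, Patk\'os and Vizer \cite{GPV}, we call $\cF\subseteq2^{[n]}$ \textit{$l$-trace $P$-free} if its trace on every $l$-subset of $[n]$ is $P$-free, and we denote the largest size of such a family by $Tr_l(n,P)$. Omitting $k$ elements turns $t$ consecutive levels into $t+k$ consecutive levels. Hence
\begin{equation}\label{eq:lower}
Tr_{n-k}(n,P)\ge \Sigma(n,e(P)-k)=(e(P)-k-O(1/n))M\qquad\text{if }k<e(P).
\end{equation}

\begin{conjecture}[\cite{GPV}]\label{conj:main}
For every poset $P$ and every $k\ge0$,
$$Tr_{n-k}(n,P)=\big(\max\{e(P)-k,0\}+o(1)\big)M.$$
\end{conjecture}

For chains this had been proved by Patk\'os \cite{P2}. The main evidence given in \cite{GPV} is the following.

\begin{theorem}[\cite{GPV}]\label{thm:gpv}
\textbf{(i)} $sM/n\le Tr_{n-1}(n,\Vp_s)\le(3s^3+o(1))M/n$ for $s\ge1$.

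\textbf{(ii)} If $r,s\ge2$, then $Tr_{n-1}(n,K_{r,s})=(1+o(1))M$ and $Tr_{n-2}(n,K_{r,s})=O(M/n)$.

\textbf{(iii)} $Tr_{n-2}(n,D)=O(M/n^{1/3})$.
\end{theorem}

The case $k=1$ is also proved there for the posets obtained from a tree poset with a largest element by replacing that element with an antichain. Our first result extends \tref{bukh} to traces.

\begin{theorem}\label{thm:tree}
\cjref{main} holds for every tree poset $T$. More precisely, let $T$ have height $h\ge2$.

\textbf{(i)} If $0\le k\le h-2$, then $Tr_{n-k}(n,T)=(h-1-k+O(1/n))M$.

\textbf{(ii)} If $k\ge h-1$, then $Tr_{n-k}(n,T)=O(M/n^{c})$, where $c=2^{1-h}$.
\end{theorem}

By \eqref{eq:lower}, the conjecture follows for every subposet $P$ of a tree poset of height $e(P)+1$. For example, $K_{r,s}$ is a subposet of the tree poset $K_{r,1,s}$.

Two exact statements have also been conjectured. Patk\'os \cite{P1,P2} conjectured that for chains equality holds in \eqref{eq:lower} when $n$ is large, and he proved the case $k=1$ in \cite{P3}. Gerbner, Patk\'os and Vizer \cite{GPV} conjectured that $Tr_{n-1}(n,B)=M$ for $n\ge5$. We prove the first conjecture, the second one for large $n$, and the analogous statement for the diamond.

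\begin{theorem}\label{thm:exact}
If $n$ is large enough, then

\textbf{(i)} $Tr_{n-k}(n,P_h)=\Sigma(n,h-1-k)$ for $1\le k\le h-2$, and

\textbf{(ii)} $Tr_{n-1}(n,B)=Tr_{n-1}(n,D)=M$.

\noindent In each case the only extremal families are the unions of $e(P)-k$ middle levels, where $P$ is the forbidden poset.
\end{theorem}

So the middle levels are optimal for the diamond once one element may be omitted, although by \cite{T} they are not even asymptotically optimal when $k=0$. The next theorem sharpens \tref{gpv} and extends it to all $k$. Taking complements interchanges $r$ and $s$, so together with \tref{exact} it covers every $K_{r,s}$.

\begin{theorem}\label{thm:order}
Let $r,s,k\ge1$.

\textbf{(i)} $Tr_{n-k}(n,\Vp_s)=\Theta(M/n^k)$, and $Tr_{n-1}(n,\Vp_s)\le(2s+o(1))M/n$.

\textbf{(ii)} If $r\ge2$ and $s\ge3$, then $Tr_{n-1}(n,K_{r,s})=M+\Theta(M/n)$.

\textbf{(iii)} If $k\ge2$ and $P$ is $D$, or $K_{r,1,s}$, or $K_{r,s}$ with $r,s\ge2$, then
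$$Tr_{n-k}(n,P)=\Theta\big(M/n^{\lfloor k/2\rfloor}\big).$$

\textbf{(iv)} $Tr_{n-k}(n,P_{k+1})=\Theta(M/n)$.
\end{theorem}

For $s=1$ the order of magnitude in (i) is due to Patk\'os \cite{P1}. In \cite{P2} he proved the bound $O(M/n^{1/3})$ in (iv), and conjectured that $Tr_{n-k}(n,P_h)=\Theta(M/n^{k-h+2})$ whenever $k\ge h-1$. Part (iv) confirms this for $k=h-1$, while part (iii) refutes it for $P_3=K_{1,1,1}$ and every $k\ge3$. Part (ii) shows that the error term in \tref{tree} (i) cannot be improved in general.

The counterexamples in \cite{EIL,T} concern the case $k=0$ of \cjref{main}. We show that omitting elements does not save the conjecture. Let $O_6$ be the \textit{crown} formed by the $1$-subsets and $2$-subsets of $[3]$. Note that $e(O_6)=1$.

\begin{theorem}\label{thm:counter}
\textbf{(i)} $Tr_{n-1}(n,O_6)\ge0.288M$.

\textbf{(ii)} For all integers $e\ge2$, $k\ge0$ and $C\ge1$ there is a poset $P$ with $e(P)=e$ and $Tr_{n-k}(n,P)\ge CM$ for all large $n$.
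\end{theorem}

Every poset with $e(P)=1$ is a subposet of some $K_{r,s}$. So for $e,k\ge1$, Theorems \ref{thm:order} and \ref{thm:counter} show that \cjref{main} holds for all posets with $e(P)=e$ if and only if $e=1$ and $k\ge2$.

Section 2 sets up the counting of random chains and proves \tref{tree} (ii). Section 3 treats the other results with $k\ge e(P)$, and Section 4 those with $k<e(P)$. \tref{counter} is proved in Section 5, and Section 6 lists what remains open.

\section{Random chains}

We write $\cF-K$ for the trace of $\cF$ on $[n]\setminus K$, and $\cF-x$ when $K=\{x\}$. The sets in a copy of $P$ are told apart by at most $|P|^2$ elements, and omitting any other elements preserves the copy. So for large $n$, an $(n-k)$-trace $P$-free family is also $(n-j)$-trace $P$-free for $0\le j\le k$ (cf.\ \cite{GPV}). We use this without further mention. In particular, chains in these traces have at most $L:=|P|$ members.

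A family is \textit{$m$-central} if all its members have size between $m$ and $n-m$. If $m\le n/2-n^{2/3}$, then making a family $m$-central costs $o(M/n^c)$ sets for every fixed $c$, by Hoeffding's inequality. If $\cF$ is $m$-central, then $\cF-x$ is $(m-1)$-central on the ground set $[n]-x$.

Let $\pi$ be a uniformly random ordering of $[n]$, let $\sigma_i$ be the set of its first $i$ elements, and let $\sigma=\{\sigma_0,\dots,\sigma_n\}$. For a family $\cF$ put
$$X=|\sigma\cap\cF|,\qquad p_j(\cF)=\Pr(X\ge j),\qquad \lambda(\cF)=\E X=\sum_{F\in\cF}\binom{n}{|F|}^{-1}.$$
Then $|\cF|\le\lambda(\cF)M$. For $\cF-x$ these quantities refer to the ground set $[n]-x$, and $\E_x$ denotes the average over $x\in[n]$.

Let $S$ be the set of the last $m$ elements of $\pi$. The \textit{column} of a set $Y\subseteq S$ is the chain $\{\sigma_i\cup Y:0\le i\le n-m\}$. We call $Y$ \textit{occupied} if its column meets $\cF$, and then $f(Y)$ is the least $i$ with $\sigma_i\cup Y\in\cF$. If $Y$ is specified by its positions in $\pi$, then moving $Y$ to the front gives another uniformly random ordering. Hence, for $m$-central $\cF$, the part of $\cF$ in the column of $Y$ has the same distribution as $\sigma\cap\cF$.

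The first lemma is a version of the main step of \cite{B}.

\begin{lemma}\label{lem:bukh}
Let $T$ be a tree poset of height $h\ge2$. If $\cF$ is $m$-central and $T$-free, then $p_h(\cF)\le h|T|^2/m$.
\end{lemma}

\begin{proof}
Start with $\cL_1=\dots=\cL_h=\cF$. Delete a set $F$ from $\cL_i$ if $i<h$ and $F$ has fewer than $|T|$ proper supersets in $\cL_{i+1}$, or if $i>1$ and $F$ has fewer than $|T|$ proper subsets in $\cL_{i-1}$. Record these fewer than $|T|$ sets as the list of $(i,F)$. Repeat as long as possible.

Suppose that some set survives. Then every $\cL_i$ is non-empty, and each of its members has at least $|T|$ proper supersets in $\cL_j$ for $j>i$ and at least $|T|$ proper subsets in $\cL_j$ for $j<i$. Let $r(v)$ be the size of the longest chain of $T$ with top $v$. Growing the Hasse tree one leaf at a time, we can greedily map each $v$ to an unused member of $\cL_{r(v)}$. This gives a copy of $T$. So every set is deleted from every $\cL_i$.

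Now let $F_1\subsetneq\dots\subsetneq F_h$ be members of $\cF$ on $\sigma$, and let $(i,F_i)$ be the first of these $h$ pairs to be deleted. Its list contains $F_{i-1}$ or $F_{i+1}$. For distinct $F,F'\in\cF$ we have $\Pr(F'\in\sigma\mid F\in\sigma)\le1/m$. Therefore $p_h(\cF)\le h\lambda(\cF)|T|/m$, and $\lambda(\cF)\le|T|$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $\cF$ be $m$-central, $m\ge2$, and suppose that chains in the traces $\cF-x$ have at most $L$ members. Then for $j\ge1$,
$$p_j(\cF)^2\le2L\,\E_xp_{j+1}(\cF-x)+1/m.$$
\end{lemma}

\begin{proof}
Put $p=p_j(\cF)$, and call $y\in S$ heavy if its column contains at least $j$ members of $\cF$. The expected number of heavy elements is $mp$. By convexity, two distinct random elements $x,y\in S$ are both heavy with probability at least $p(mp-1)/(m-1)\ge p^2-1/m$. With at least half of this probability we also have $f(x)\le f(y)$.

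For $0\le i\le n-m$, let $\sigma^{(i)}$ be the maximal chain of $[n]-x$ obtained from $\pi$ by deleting $x$ and moving $y$ to position $i+1$. For fixed $i$, the pair $(x,\sigma^{(i)})$ is uniformly distributed. If $x,y$ are heavy and $i=f(x)\le f(y)$, then $\sigma^{(i)}$ contains $\sigma_i\in\cF-x$ and $j$ larger members of $\cF-x$ from the column of $y$. So $(p^2-1/m)/2$ is at most the sum over $i$ of the probability that a random maximal chain of $[n]-x$ has at least $j+1$ members of $\cF-x$, one of which has size $i$. This sum is at most $L\,\E_xp_{j+1}(\cF-x)$.
\end{proof}

\begin{proposition}\label{prop:weak}
Let $T$ be a tree poset of height $h\ge2$, and let $0\le k\le h-1$. If $\cF$ is $m$-central and $(n-k)$-trace $T$-free, then $p_{h-k}(\cF)=O(m^{-2^{-k}})$.
\end{proposition}

\begin{proof}
We may assume that $m$ is large. The case $k=0$ is \lref{bukh}. For $k\ge1$, apply the statement for $k-1$ to each $\cF-x$, and use \lref{square}.
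\end{proof}

\begin{proof}[Proof of \tref{tree} (ii)]
We may assume that $k=h-1$ and that $\cF$ is $\lfloor n/4\rfloor$-central. Then $\lambda(\cF)\le Lp_1(\cF)=O(n^{-2^{1-h}})$.
\end{proof}

We will also look at two columns at once. For $2j\le m$, a \textit{random $j$-triple} $(Y,Y',\tau)$ consists of two disjoint $j$-sets and a maximal chain $\tau_0\subset\dots\subset\tau_{n-2j}$ of $[n]\setminus(Y\cup Y')$, chosen uniformly. Its \textit{columns} are the chains $(\tau_i\cup Y)_i$ and $(\tau_i\cup Y')_i$. We can generate it by choosing $Y,Y'$ at random inside $S$ and deleting them from $\pi$. Its columns then contain the same members of an $m$-central family as the columns of $Y$ and $Y'$ defined earlier. The reason for using triples is their symmetry: the complements of the sets in the two columns form the columns of another uniformly random $j$-triple.

\section{Omitting at least $e(P)$ elements}

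In the upper bounds of this section we take $m=\lfloor n/2-n^{2/3}\rfloor$ and assume that $\cF$ is $m$-central.

The lower bounds come from the codes of Graham and Sloane \cite{GS}: for fixed $d$ and any $R$ there is a family $\cC_d\subseteq\binom{[n]}{R}$ with
\begin{equation}\label{eq:code}
|\cC_d|\ge(2n)^{-d}\binom nR,\qquad |F\setminus F'|>d\ \text{ for distinct }F,F'\in\cC_d.
\end{equation}
Indeed, take a prime between $n$ and $2n$, classify the $R$-sets by their first $d$ power sums modulo this prime, and keep a largest class. Newton's identities give the second property. In this section $R=\lfloor n/2\rfloor$.

\begin{proof}[Proof of \tref{order} (i)]
Every $(n-k)$-trace of $\cC_k$ is an antichain, which gives the lower bound.

Let $\cF$ be $(n-k)$-trace $\Vp_s$-free. Consider all members of $\cF$ of the form $\sigma_i\cup Y$, where $i\le n-m$ and $Y$ is a $k$-subset of $S$. Their expected number is $\binom mk\lambda(\cF)$. If there are any, take one with $i$ smallest and omit its $Y$. Its trace is $\sigma_i$, and this is contained in the traces of all the others. So these sets have at most $s$ different traces, and there are at most $2^ks$ of them. Hence $\lambda(\cF)\le2^ks/\binom mk$. If $k=1$, then the traces are all different, so $\lambda(\cF)\le s/m$.
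\end{proof}

The diamond needs some preparation. Call a $j$-triple \textit{occupied} if both its columns meet $\cF$. Let $G$ and $G'$ range over the members of $\cF$ in its first and second column. A \textit{bottom} of an occupied triple is a set $A\in\cF$ for which there is a $j$-set $Z$, disjoint from $Y\cup Y'$, with $A\setminus Z\subseteq G\cap G'$ for all $G,G'$. A \textit{top} is a set $H\in\cF$ for which there is a $j$-set $Z'$, disjoint from $Y\cup Y'$, with $G\cup G'\subseteq H\cup Z'$ for all $G,G'$. Taking complements interchanges tops and bottoms.

If a triple has both a bottom and a top, then $A,G,G',H$ give a diamond in $\cF-(Z\cup Z')$. The four traces are distinct, since they meet $Y\cup Y'$ in $\emptyset$, $Y$, $Y'$ and $Y\cup Y'$.

\begin{lemma}\label{lem:bottom}
Let $\cF$ be $m$-central and let $1\le j\le m/2$. For every $\pi$ there is a collection $\cS$ of occupied $j$-subsets of $S$ such that

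\textbf{(a)} some set of at most $2j^2$ elements meets every member of $\cS$, and

\textbf{(b)} if $Y,Y'\notin\cS$ are disjoint occupied $j$-subsets of $S$, then their triple has a bottom.
\end{lemma}

\begin{proof}
Put an occupied $j$-set $Y$ into $\cS$ if the occupied $j$-sets $Z$ with $f(Z)\le f(Y)$ do not include $2j+1$ pairwise disjoint ones. Considering a member with largest $f$, we see that $\cS$ has no $2j+1$ pairwise disjoint members. The union of a maximal disjoint subcollection proves (a). In (b) we may assume that $f(Y)\le f(Y')$. As $Y\notin\cS$, some occupied $Z$ with $f(Z)\le f(Y)$ avoids $Y\cup Y'$, and $\sigma_{f(Z)}\cup Z$ is a bottom.
\end{proof}

\begin{proof}[Proof of \tref{order} (iii)]
Put $d=\lfloor k/2\rfloor$. Each of our posets contains $P_3$ or $B$. If $\cC_d-K$ contains $P_3$ or $B$, then $\cC_d$ has members $A_1\ne A_2$ and $H_1\ne H_2$ with $(A_1\cup A_2)\setminus K\subseteq H_1\cap H_2$. By \eqref{eq:code} this gives $R+d+1-|K|\le R-d-1$, so $|K|\ge2d+2>k$. This proves the lower bound. For the upper bound we may assume that $k=2d$.

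First let $\cF$ be $(n-k)$-trace $K_{r,1,s}$-free. We follow the argument given for $d=1$ in \cite{GPV}. By part (i), all but $O(M/n^d)$ sets $F\in\cF$ have a $d$-set $K$ such that $F\setminus K$ has at least $2^d(s+1)$ proper supersets in $\cF-K$. Dually, all but $O(M/n^d)$ have a $d$-set $K'$ such that $F\setminus K'$ has at least $2^d(r+1)$ proper subsets in $\cF-K'$. Omitting $d$ more elements identifies at most $2^d$ sets with each other. So a set with both properties would be the middle element of a copy of $K_{r,1,s}$ in $\cF-(K\cup K')$. This proves the bound for $K_{r,1,s}$, and hence for $K_{r,s}$.

Now let $\cF$ be $(n-k)$-trace $D$-free. Let $q_j$ be the probability that a random $j$-triple is occupied, so that $q_0=p_1(\cF)$. Fix $1\le j\le d$. Let $N$ be the number of occupied $j$-subsets of $S$, and let $I$ be the number of ordered pairs of them that intersect, equal pairs included. Two $j$-subsets $Y,Y'$ of $S$ in given positions with $|Y\setminus Y'|=i$ are both occupied with probability $q_i$, as we see by moving $Y\cap Y'$ to the front. Hence
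\begin{equation}\label{eq:moments}
\E I=\Theta\Big(\sum_{i<j}m^{j+i}q_i\Big),\qquad \E N^2-\E I=\Theta(m^{2j}q_j).
\end{equation}

By \lref{bottom} (a), $\cS$ splits into at most $2j^2$ intersecting collections, so $|\cS|^2\le2j^2I$. By (b), at most $2|\cS|N$ ordered pairs of disjoint occupied sets have no bottom. So by the Cauchy--Schwarz inequality, a random $j$-triple is occupied and has no bottom with probability
$$O\Big(m^{-2j}\sqrt{\E I\cdot\E N^2}\Big).$$
The family of complements has the same numbers $q_i$, and therefore the same $\E I$ and $\E N^2$. So the same bound holds for occupied triples with no top. No triple has both a top and a bottom, and thus
$$\E N^2-\E I=O\Big(\sqrt{\E I\cdot\E N^2}\Big),\qquad\text{which gives}\qquad \E N^2=O(\E I).$$
By \eqref{eq:moments} we get $m^jq_j=O(\sum_{i<j}m^iq_i)$, and so $m^jq_j=O(q_0)$ by induction on $j$. For $j=d$ we conclude that
$$\binom md^2q_0^2=(\E N)^2\le\E N^2=O(m^dq_0).$$
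Hence $\lambda(\cF)\le Lq_0=O(m^{-d})$.
\end{proof}

\begin{proof}[Proof of \tref{order} (iv)]
In a chain of $k+1$ sets in an $(n-k)$-trace of $\cC_1$, the two largest sets would have sizes $R-1$ and $R$. This contradicts \eqref{eq:code}, and the lower bound follows.

Let $\cF_0=\cF$ be $(n-k)$-trace $P_{k+1}$-free, and put $\ell=2^k+1$. Given $\cF_j$, call $x\in A$ \textit{good} for $A\in\cF_j$ if at least $\ell$ members of $\cF_j$ contain $A-x$. Let $\cF_{j+1}$ consist of the members of $\cF_j$ with at least $k$ good elements.

Put $\cA=\cF_j\setminus\cF_{j+1}$, and list the pairs $(i,y)$ with $y\in S$, $i\le n-m$ and $\sigma_i+y\in\cA$ by decreasing $i$. Their expected number is $m\lambda(\cA)$. From the $\ell$th pair on, $y$ is good for $\sigma_i+y$. On the other hand, given the set $\sigma_i+y\in\cA$, the element $y$ is uniform in it, so it is good with probability at most $k/m$. Thus $m\lambda(\cA)\le\ell+k\lambda(\cA)$, and $\lambda(\cA)=O(1/n)$. It remains to show that $\cF_k$ is empty.

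Suppose that $A_0\in\cF_k$. For $j=1,\dots,k$ we choose $A_j\in\cF_{k-j}$ and elements $x_j,w_j$ as follows. Let $x_j$ be good for $A_{j-1}$ with respect to $\cF_{k-j}$, and different from $w_1,\dots,w_{j-1}$. At most $2^k$ sets agree with $A_{j-1}$ outside $\{x_1,\dots,x_j\}$. So some $A_j\in\cF_{k-j}$ contains $A_{j-1}-x_j$ and has an element $w_j\notin A_{j-1}\cup\{x_1,\dots,x_j\}$. No $w_j$ lies in $K=\{x_1,\dots,x_k\}$, and hence $A_0\setminus K\subsetneq\dots\subsetneq A_k\setminus K$, a contradiction.
\end{proof}

\section{Omitting fewer than $e(P)$ elements}

As in \cite{P3}, we compare the maximal chains that contain too many members of $\cF$ with those that contain too few. In the first three lemmas of this section, $t\ge1$ is fixed, $\cF$ is $m$-central with $m\ge n/5$, and chains in $\cF$ and in the traces $\cF-x$ have at most $L$ members. Put
$$u_t(\cF)=\Pr(X<t),\qquad \eps=\Pr(X\ne t)=u_t(\cF)+p_{t+1}(\cF).$$
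The \textit{neighbors} of a set $F$ are the sets $F-y+x$ with $y\in F$ and $x\notin F$. Let $\beta(F)$ be the proportion of the neighbors of $F$ that are not in $\cF$, and let
$$b=\sum_{F\in\cF}\beta(F)\binom n{|F|}^{-1}.$$

\begin{lemma}\label{lem:boundary}
We have $b\le3L\eps$ and $\E_xu_{t+1}(\cF-x)\le(3L+1)\eps$.
\end{lemma}

\begin{proof}
Interchanging the elements in positions $i$ and $i+1$ of $\pi$ changes only the $i$-set of $\sigma$, into a random neighbor $\sigma_i'$. So $b=\sum_i\Pr(\sigma_i\in\cF,\ \sigma_i'\notin\cF)$. In this event the two chains contain different numbers of members of $\cF$, so one of these numbers is not $t$. As the interchange preserves the uniform distribution,
$$b\le\sum_i\Pr(\sigma_i\in\cF,\ X\ne t)+\sum_i\Pr(\sigma'_i\in\cF,\ X\ne t).$$
The first sum is at most $L\eps$. The second is at most $2L\eps$, because the sets $\sigma_i'$ with $i$ of a given parity form a chain.

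Next let $x$ be the last element of $\pi$. Then $\sigma_0,\dots,\sigma_{n-1}$ is a random maximal chain of $[n]-x$. Suppose that $X\ge t$, and let $\sigma_i$ be the smallest member of $\cF$ on $\sigma$. If $\sigma_{i-1}+x\in\cF$, then the chain has at least $t+1$ members of $\cF-x$. For each fixed $i$, the set $\sigma_{i-1}+x$ is a random neighbor of $\sigma_i$. Hence $\E_xu_{t+1}(\cF-x)\le u_t(\cF)+b$.
\end{proof}

For $\cA,\cH\subseteq\cF$, let $\rho(\cA,\cH)$ be the probability that $\sigma$ contains sets $A\subsetneq H$ with $A\in\cA$ and $H\in\cH$. Let $q(\cA,\cH)$ be the probability that for a random $1$-triple $(y,y',\tau)$ there are $l\le i\le i'$ with
\begin{equation}\label{eq:event}
\tau_l\in\cA,\qquad\tau_i+y\in\cH,\qquad\tau_{i'}+y'\in\cH.
\end{equation}

\begin{lemma}\label{lem:pairs}
$\rho(\cA,\cH)\le L^2\Big(\lambda(\cA)/m+\sqrt{2\lambda(\cA)q(\cA,\cH)}\Big)$.
\end{lemma}

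\begin{proof}
Let $N$ be the number of $y\in S$ for which there are $l\le i\le n-m$ with $\sigma_l\in\cA$ and $\sigma_i+y\in\cH$. For fixed $l\le i$ and random $y\in S$, the pair $(\sigma_l,\sigma_i+y)$ has the same distribution as $(\sigma_l,\sigma_{i+1})$. So the expected number of such $(l,i,y)$ is at least $m\rho(\cA,\cH)$, and $\E N\ge m\rho(\cA,\cH)/L^2$.

Any two elements counted by $N$ satisfy \eqref{eq:event} in at least one of their two orders. Thus $\E N(N-1)\le2m^2q(\cA,\cH)$. Since $\Pr(N>0)\le\lambda(\cA)$, the Cauchy--Schwarz inequality gives
$$(\E N)^2\le\lambda(\cA)\big(2m^2q(\cA,\cH)+\E N\big).$$
Hence $\E N\le\lambda(\cA)+m\sqrt{2\lambda(\cA)q(\cA,\cH)}$.
\end{proof}

The next lemma is the main step. Part (a) replaces the quadratic estimate of \lref{square} with a linear one, at the price of a small multiple of $\eps$.

\begin{lemma}\label{lem:step}
For every $\eta>0$ there is $C=C(\eta,L)$ such that the following hold for large $n$.

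\textbf{(a)} $p_{t+1}(\cF)\le C\,\E_xp_{t+2}(\cF-x)+\eta\eps$.

\textbf{(b)} If $t=1$ and $\cF$ is $(n-1)$-trace $B$-free, then $p_2(\cF)\le\eta\eps$.

\textbf{(c)} If $t=1$ and $\cF$ is $(n-1)$-trace $D$-free, then $p_2(\cF)\le\eta\eps$.
\end{lemma}

\begin{proof}
\textbf{(a)} For $A\in\cF$ choose at random an element $x\notin A$ and a maximal chain from $\emptyset$ to $A$. Let $\alpha(A)$ be the probability that the chain contains a set $G\ne A$ with $G+x\in\cF$. Dually, for $H\in\cF$ choose $x\in H$ and a maximal chain from $H$ to $[n]$, and let $\alpha^*(H)$ be the probability that the chain contains a set $G\ne H$ with $G-x\in\cF$. Considering only the set $G$ next to $A$ or $H$, we see that $\alpha,\alpha^*\ge1-\beta$.

Fix a small $\delta\le1/2$, and put
$$\cA=\{A\in\cF:\alpha(A)<\delta\},\qquad\cH=\{H\in\cF:\alpha^*(H)<\delta\}.$$
Then $\lambda(\cA),\lambda(\cH)\le2b$. Fix $i$ and condition on $\tau_i+y=H\in\cH$. Then $y$ is uniform in $H$, and, independently, $H,\ \tau_i+y+y',\ \tau_{i+1}+y+y',\dots$ is a uniform maximal chain from $H$ to $[n]$. So some $i'\ge i$ has $\tau_{i'}+y'\in\cF$ with probability $\alpha^*(H)<\delta$. Summing over $i$ and $H$ gives $q(\cA,\cH)\le\delta\lambda(\cH)$. By Lemmas \ref{lem:boundary} and \ref{lem:pairs},
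\begin{equation}\label{eq:rho}
\rho(\cA,\cH)\le2L^2b\big(1/m+\sqrt{2\delta}\big)\le\eta\eps
\end{equation}
if $\delta$ is small enough and $n$ is large.

Suppose that $X>t$, and consider the smallest and the largest member of $\sigma\cap\cF$. Either the event defining $\rho(\cA,\cH)$ occurs, or one of the following does:

$(*)$ $\sigma$ contains a set $A\in\cF\setminus\cA$ and $t$ larger members of $\cF$;

$(**)$ $\sigma$ contains a set $H\in\cF\setminus\cH$ and $t$ smaller members of $\cF$.

\noindent Condition on a set $A$ as in $(*)$ and on the part of $\sigma$ above $A$. Mark one element in each of the $t$ successive differences of a chain that starts at $A$ and has $t+1$ members of $\sigma\cap\cF$. Choose $x\in[n]$ at random. With probability at least $\delta/5-t/n\ge\delta/6$, the element $x$ is unmarked, $x\notin A$, and $\sigma$ contains a set $G\subsetneq A$ with $G+x\in\cF$. In that case the trace of $\sigma$ on $[n]-x$ contains $t+2$ members of $\cF-x$. This trace is a uniform maximal chain of $[n]-x$, and $\sigma$ contains at most $L$ sets $A$. Hence $(*)$ has probability at most $(6L/\delta)\E_xp_{t+2}(\cF-x)$. By taking complements, so does $(**)$. This proves (a) with $C=12L/\delta$.

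\medskip
\textbf{(b)} Let $A\subsetneq H$ be members of $\cF$, and mark an element of $H\setminus A$. For an unmarked $x\notin A$, at most one set $G\subsetneq A$ has $G+x\in\cF$, since two such sets would form a butterfly with $A$ and $H-x$ in $\cF-x$. This $G$ is non-empty, so it lies on a random maximal chain from $\emptyset$ to $A$ with probability at most $1/m$. Thus $\alpha(A)\le2/m<\delta$, and dually $\alpha^*(H)<\delta$. So $p_2(\cF)=\rho(\cA,\cH)$, and \eqref{eq:rho} applies.

\medskip
\textbf{(c)} This time let $\cA=\{F\in\cF:\beta(F)\ge1/13\}$, so that $\lambda(\cA)\le13b$.

\begin{claim}
Of any two members $A\subsetneq H$ of $\cF$, at least one is in $\cA$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise fewer than $n^2/52$ neighbors of $A$, and fewer than $n^2/52$ neighbors of $H$, are missing from $\cF$. There are at least $m^2\ge n^2/25$ pairs $(y,x)$ with $y\in A$ and $x\notin H$. For one of them both $A-y+x$ and $H-y+x$ are in $\cF$. Then $A-y,\ A,\ H-y,\ H$ form a diamond in $\cF-x$.
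\end{proof}

Thus $p_2(\cF)\le\rho(\cA,\cF)+\rho(\cF,\cA)$. Taking complements interchanges the two terms, so it is enough to bound the first. Put $\gamma=m^{-1/2}$, let $\cH_1$ consist of the members of $\cF$ with $\beta\ge\gamma$, and let $\cH_2=\cF\setminus\cH_1$.

If \eqref{eq:event} holds with $\cH=\cH_1$, then the triple is occupied with respect to $\cH_1$. It has no top in $\cH_1$, since a top would complete the three sets in \eqref{eq:event} to a diamond in some $\cF-x$. Apply \lref{bottom} with $j=1$ to the complements of the members of $\cH_1$. Here $|\cS|\le2$, so if $N$ elements of $S$ are occupied, then at most $4N$ ordered pairs of them have no bottom. As $\E N\le m\lambda(\cH_1)$, we obtain
$$q(\cA,\cH_1)\le\frac{4\lambda(\cH_1)}{m-1}\le\frac{4b}{\gamma(m-1)}=O(bm^{-1/2}).$$

If \eqref{eq:event} holds with $\cH=\cH_2$, put $H=\tau_{i'}+y'$. For no $x\in H-y'$ is $H+y-x$ in $\cF$, since it would complete the three sets to a diamond in $\cF-x$. As $\beta(H)<\gamma$, the proportion of elements $y\notin H$ for which all but at most one of the neighbors $H+y-x$ are missing is at most $2\gamma$. For fixed $l\le i'$, given $\tau_l$ and $H$, the element $y$ is uniform outside $H$. Therefore
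$$q(\cA,\cH_2)\le2\gamma\sum_{l\le i'}\Pr(\tau_l\in\cA,\ \tau_{i'}+y'\in\cH_2)\le2\gamma L\lambda(\cA)=O(bm^{-1/2}).$$
Now Lemmas \ref{lem:boundary} and \ref{lem:pairs} give
$$\rho(\cA,\cF)\le\rho(\cA,\cH_1)+\rho(\cA,\cH_2)=O(bm^{-1/4})=O(\eps m^{-1/4}).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:strong}
Let $t\ge1$, $k\ge0$ and $0<\eta\le1$, and let $T$ be a tree poset of height $t+k+1$. Suppose that $n$ is large, $m\ge n/5+k$, and $\cF$ is $m$-central and $(n-k)$-trace $T$-free. Then
$$p_{t+1}(\cF)\le\eta\,u_t(\cF)+O_\eta(1/n).$$
If $T$ is a chain, then the last term can be omitted.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ this is \lref{bukh}, and for a chain we have $p_{t+1}(\cF)=0$. Let $k\ge1$, and let $C$ be the constant given by \lref{step} for $\eta/4$. Apply the induction hypothesis to each $\cF-x$, with parameters $t+1$, $k-1$ and $\eta'=\eta/(4C(3L+1))$. By Lemmas \ref{lem:step} (a) and \ref{lem:boundary},
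$$p_{t+1}(\cF)\le C\eta'\,\E_xu_{t+1}(\cF-x)+\frac{\eta\eps}4+O_\eta(1/n)\le\frac\eta2\big(u_t(\cF)+p_{t+1}(\cF)\big)+O_\eta(1/n),$$
where the last term is absent for a chain. Rearranging completes the proof.
\end{proof}

\begin{proof}[Proof of \tref{tree} (i)]
The lower bound is \eqref{eq:lower}. For the upper bound we may assume that $\cF$ is $\lfloor n/4\rfloor$-central. \pref{strong} with $t=h-1-k$ and $\eta=1/L$ gives
$$\lambda(\cF)=\E X\le t+Lp_{t+1}(\cF)-u_t(\cF)\le t+O(1/n).\qedhere$$
\end{proof}

\begin{proof}[Proof of \tref{order} (ii)]
The upper bound is \tref{tree} (i) for $K_{r,1,s}$. For the lower bound, add to the level $\binom{[n]}{\lfloor n/2\rfloor}$ a family $\cC_1$ as in \eqref{eq:code} with $R=\lfloor n/2\rfloor+1$. In an $(n-1)$-trace, the union of two distinct sets has size at least $\lfloor n/2\rfloor$. So at most two sets of the trace contain this union: the union itself and one member of $\cC_1$. Hence the trace is $K_{2,3}$-free.
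\end{proof}

\begin{proof}[Proof of \tref{exact}]
Let $P$ be the forbidden poset and put $t=e(P)-k$. The lower bound is \eqref{eq:lower}. Let $\cF$ be $(n-k)$-trace $P$-free, and put $m=\lfloor n/4\rfloor$. Let $\cF_0$ consist of the members of $\cF$ with size between $m$ and $n-m$, and let $\cF_1=\cF\setminus\cF_0$. Let $U$ be the event that $\sigma$ contains fewer than $t$ members of $\cF$ with size in $[n/3,2n/3]$. By \pref{strong} for chains, and by \lref{step} (b) and (c) for $B$ and $D$,
\begin{equation}\label{eq:over}
p_{t+1}(\cF_0)\le\frac{u_t(\cF_0)}{4L}\le\frac{\Pr(U)}{4L}.
\end{equation}

\begin{claim}
$\lambda(\cF_1)\le2L\Pr(U)$.
\end{claim}

\begin{proof}[Proof of Claim]
It is enough to show that $\Pr(U\mid A\in\sigma)\ge1/2$ for every $A\in\cF_1$, because then $\lambda(\cF_1)\le2\sum_{A\in\cF_1}\Pr(A\in\sigma,\ U)\le2L\Pr(U)$. Our posets are self-dual, so we may assume that $|A|<m$. Let $T$ be $P$ with one minimal element removed, that is, $P_{h-1}$, $\Vp_2$ or $\Wp_2$. It is a tree poset of height $t+k$. The family
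$$\cG=\{F\setminus A:\ A\subseteq F\in\cF,\ n/3\le|F|\le2n/3\}$$
is $\lfloor n/12\rfloor$-central on the ground set $[n]\setminus A$. If omitting $k$ elements from $\cG$ created a copy of $T$, then together with $A$ we would get a copy of $P$ in an $(n-k)$-trace of $\cF$. So \pref{weak} gives $1-\Pr(U\mid A\in\sigma)=p_t(\cG)=o(1)$.
\end{proof}

We have $|\cF_0|=\E W$, where $W=\sum_{F\in\sigma\cap\cF_0}\binom n{|F|}$. We always have $W\le LM$, and $W\le\Sigma(n,t)$ if $|\sigma\cap\cF_0|\le t$. On the event $U$ we have $W\le(t-1+o(1))M\le\Sigma(n,t)-M/2$. So by \eqref{eq:over},
$$|\cF_0|\le\Sigma(n,t)+LMp_{t+1}(\cF_0)-\frac M2\Pr(U)\le\Sigma(n,t)-\frac M4\Pr(U).$$
By the claim, $|\cF_1|\le\binom nm\lambda(\cF_1)\le2L\binom nm\Pr(U)$. As $\binom nm=o(M)$, we obtain
$$|\cF|\le\Sigma(n,t)-\frac M5\Pr(U).$$
If $|\cF|=\Sigma(n,t)$, then $\Pr(U)=0$. The claim and \eqref{eq:over} then show that $\cF=\cF_0$ is $P_{t+1}$-free. By the theorem of Erd\H os, $\cF$ consists of $t$ middle levels.
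\end{proof}

\section{Counterexamples}

We use the random vector labels of Ellis, Ivan and Leader \cite{EIL}. The traces that occur in part (i) are essentially the $C_6$-free subgraphs of a hypercube layer constructed by Grebennikov and Marciano \cite{GM}.

\begin{proof}[Proof of \tref{counter}]
Let $R=\lfloor n/2\rfloor$, and choose $v_1,\dots,v_n\in\mathbb F_2^R$ independently and uniformly. Call $F\subseteq[n]$ \textit{independent} if the vectors $v_a$, $a\in F$, are linearly independent, and write $\langle F\rangle$ for their span. A given $(R-j)$-set is independent with probability $\prod_{i=j+1}^R(1-2^{-i})$. This is at least $1-2^{-j}$, and it is always larger than $0.288$.

\medskip
\textbf{(i)} Let $\cF$ be the family of independent $R$-sets. For some choice of the vectors, $|\cF|\ge0.288M$. Suppose that $\cF-x$ contains $O_6$. Its three lower sets have size $R-1$, and their pairwise unions are the three distinct upper sets. So the lower sets are $A+a_1$, $A+a_2$, $A+a_3$ for some $(R-2)$-set $A$. All the sets $A+a_i+a_j$ with $i\ne j$, and all the sets $A+a_i+x$, are in $\cF$. Hence $v_{a_1},v_{a_2},v_{a_3},v_x$ have distinct non-zero images in $\mathbb F_2^R/\langle A\rangle$. This space has only three non-zero vectors, a contradiction.

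\medskip
\textbf{(ii)} Put $\ell=C+3$, and let $\cF$ be the family of independent sets $F$ with $R-\ell<|F|\le R$. Its expected size is at least $(\ell-2-o(1))M$, so for some choice of the vectors $|\cF|\ge CM$. Let $N=\max\{e,2^{\ell+k}\}$, and let $P$ be the poset of all subsets of $[N]$ of size at most $e$. It has height $e+1$ and consists of $e+1$ consecutive levels, so $e(P)=e$.

Suppose that an $(n-k)$-trace of $\cF$ contains $P$. Let $G_0$ correspond to the empty set, and $G_1,\dots,G_N$ to the singletons. Every member of the trace is independent and has size larger than $R-\ell-k$. So $\mathbb F_2^R/\langle G_0\rangle$ has fewer than $N$ elements, and the sums $\sum_{a\in G_i}v_a$ and $\sum_{a\in G_j}v_a$ have the same image in it for some $1\le i<j\le N$. The symmetric difference of $G_i$ and $G_j$ is non-empty and disjoint from $G_0$, and its vectors add up to an element of $\langle G_0\rangle$. Therefore $G_i\cup G_j$ is not independent. But it is contained in the set corresponding to $\{i,j\}$, a contradiction.
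\end{proof}

\section{Concluding remarks}

We close with the questions that our arguments leave open.

\medskip
$\bullet$ For a tree poset $T$ of height $h$, \tref{order} (iv) gives $Tr_{n-h+1}(n,T)=\Omega(M/n)$. We have a matching upper bound for chains, $\Vp_s$, $\Wp_r$ and $K_{r,1,s}$, but for a general tree only the weaker bound of \tref{tree} (ii).

\begin{conjecture}
If $T$ is a tree poset of height $h\ge2$, then $Tr_{n-h+1}(n,T)=\Theta(M/n)$.
\end{conjecture}

$\bullet$ Our proof of \tref{exact} needs $n$ to be large. It does not show that $Tr_{n-1}(n,B)=M$ for every $n\ge5$, as conjectured in \cite{GPV}.

\medskip
$\bullet$ The bounds on $Tr_{n-1}(n,\Vp_s)$ now differ by a factor of $2+o(1)$. For $s=1$, improving the upper bound would improve the Johnson bound on constant weight codes of distance $4$ in the middle level.

\medskip
$\bullet$ For $h=2,3$, \tref{order} gives the order of magnitude of $Tr_{n-k}(n,P_h)$ for all $k\ge h-1$. For $h\ge4$ it does so only when $k=h-1$, and it would be interesting to find the right exponent in the other cases.

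\end{document}
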